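\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\ep}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large Conformal matter, horizon absorption, and the exact\\[1mm]
$1/r^4$ term of the gravitational potential}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf Abstract}
\begin{quotation}
\noindent
We calculate the vacuum stress tensor of conformal scalars, massless Dirac fermions and vectors far from a spherical mass, through order $M^2/r^6$. This gives the next-to-leading one-loop correction to the Newton potential. For a black hole in the Boulware state it equals $(117N_s+302N_f+134N_v)\,\hbar G^3M^2/(720\pi r^4)$. We work in the conformal frame in which the spheres of symmetry have unit radius. In this frame the whole $1/r^3$ correction comes from the trace anomaly. The $1/r^4$ term, which was previously estimated from the anomaly-induced action, turns out not to be a function of the anomaly coefficients. It is also the first term that distinguishes a black hole from a star, through horizon absorption and the scalar scattering length. An independent holographic calculation for $\mathcal N=4$ super-Yang-Mills theory agrees with our formula.
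\vskip 2mm
\noindent\textit{Keywords:} Newton potential, Boulware vacuum, conformal anomaly, vacuum polarization, Schwarzschild solution
\vskip 2mm
\noindent\textit{MSC:} 81T20, 81T50, 83C47, 83C57
\end{quotation}

\tableofcontents

\section{Introduction}
\label{sec1}

Loops of massless fields modify gravity at large distances in a way that does not depend on high-energy physics. The best known example is the $\hbar G^2M/r^3$ correction to the Newton potential \cite{Duff,Don}. In semiclassical gravity it corresponds to a vacuum stress tensor that decays as $M/r^5$. For scalars, this decay was found outside a black hole by Anderson, Balbinot and Fabbri \cite{ABF}, and outside a Newtonian star in \cite{SMA}. For conformal coupling the leading term does not depend on the nature of the source \cite{AF,GGM}. The dependence on the source has recently been studied numerically for thin shells \cite{Arr}.

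Fecchio and Shapiro \cite{FS} approached the problem with the anomaly-induced action \cite{Rie,BFS}. They showed that their auxiliary-field solutions cannot give a static stress tensor starting at $r^{-5}$. They obtained instead an $M^2/r^6$ tensor and an $M^2/r^4$ potential, with coefficients fixed by the anomaly, and they report related results of Boasso and Mazzitelli. Fecchio \cite{F} then recovered the $1/r^3$ term from a polynomial ansatz for the transverse pressure. One free parameter of the ansatz is tuned to the known answer, and the $1/r^4$ term contains another. The older analytic approximations \cite{Page} also give $r^{-6}$ terms, but they miss the larger $r^{-5}$ term. To our knowledge, the actual coefficient at this order has not been determined for any spin. It lies beyond the part of the effective action that is quadratic in curvature.

The aim of this work is to calculate it. For $N_s$ conformal scalars, $N_f$ Dirac fermions and $N_v$ vectors in the Boulware state of a black hole, we find
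\begin{equation}
V=-\frac{GM}{r}-\frac{N_s+6N_f+12N_v}{45\pi}\,\frac{\hbar G^2M}{r^3}
+\frac{117N_s+302N_f+134N_v}{720\pi}\,\frac{\hbar G^3M^2}{r^4}+\dots,
\label{main}
\end{equation}
where $r$ is the areal radius. We also obtain all components of the stress tensor, and the corresponding results for a star of arbitrary compactness.

Several ingredients are borrowed. The use of conservation and the trace anomaly follows Christensen and Fulling \cite{CF}. The change of conformal frame is in the spirit of \cite{Page}, although we use another frame and do not approximate the stress tensor in it. The comparison with a Coulomb problem with shifted angular momentum is a low-order version of the method of Mano, Suzuki and Takasugi \cite{MST}. The special role of the $s$-wave was recognized in \cite{AF}. What makes the calculation possible is that, in our frame, the mass-dependent part of the partial-wave sum converges and telescopes.

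In Sec.~\ref{sec2} the potential is expressed through one component of the stress tensor. In Sec.~\ref{sec3} this component is written as an anomalous term plus a convergent mode sum. The modes are evaluated in Sec.~\ref{sec4} and summed in Sec.~\ref{sec5}. Sec.~\ref{sec6} contains the conclusions. The remainders are estimated in Appendix~\ref{appA}, and the holographic check is given in Appendix~\ref{appB}.

\section{Semiclassical potential and the vacuum stress tensor}
\label{sec2}

We set $G=\hbar=1$, use the signature $(-+++)$, and write $\ep=M/r$ and $f=1-2\ep$. All expansions are for $r\to\infty$ with the source fixed. The symbol $O_*(r^{-n})$ means $O(r^{-n+\nu})$ for every $\nu>0$.

The quantum fields are free, couple only to the metric, and are in the ground state of the static Killing vector. The source is either a Schwarzschild black hole or a smooth static spherical star. For a star we assume that the regular static spherical solution of $(\Box-R/6)\varphi=0$ has no zeros and has a nonzero limit at infinity. This excludes an instability of the scalar vacuum and its threshold. The asymptotic form
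\begin{equation}
\varphi=1-\frac{\alpha}{r}+\dots
\label{alpha}
\end{equation}
defines the scattering length $\alpha$. For a black hole $\alpha=0$. For a Newtonian star $\int R\,d^3x=8\pi M$, and hence $\alpha=M/3$.

Up to the scheme-dependent $\Box R$ term, the trace anomaly is
\begin{equation}
\langle T\rangle=\frac{cC^2-aE_4}{16\pi^2},\qquad
c=\frac{N_s+6N_f+12N_v}{120},\qquad a=\frac{N_s+11N_f+62N_v}{360}.
\label{anom}
\end{equation}
Outside the source, $\pi^2r^4\langle T\rangle=3(c-a)\ep^2$. Let
\[
\langle T^\mu{}_\nu\rangle={\rm diag}(-\rho,p,p_\perp,p_\perp),\qquad \Theta=p-\rho .
\]
The partial trace $\Theta$ determines the whole tensor. Indeed, $2p_\perp=\langle T\rangle-\Theta$, and the conservation law reads
\begin{equation}
\frac{d}{dr}\big(r^2fp\big)=(3M-r)\,\Theta+(r-2M)\langle T\rangle .
\end{equation}
The integration constant describes ingoing and outgoing radiation at infinity, which is absent in the ground state \cite{CF}. Thus, if
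\begin{equation}
\pi^2r^4\Theta=\theta_1\ep+\theta_2\ep^2+O_*(\ep^3),
\label{theta}
\end{equation}
then
\begin{equation}
\pi^2r^4p=\frac{\theta_1}{3}\,\ep+\frac{3\theta_2-\theta_1-9(c-a)}{12}\,\ep^2+O_*(\ep^3).
\label{pr}
\end{equation}

We define the potential by
\[
ds^2=-(1+2V)\,dt^2+\frac{dr^2}{1-2m(r)/r}+r^2d\Omega^2,\qquad V(\infty)=0,\quad m(\infty)=M.
\]
It is observable, since a circular orbit of circumference $2\pi r$ has squared angular frequency $V'/r$. The Einstein equations are
\[
m'=4\pi r^2\rho,\qquad \frac{V'}{1+2V}=\frac{m+4\pi r^3p}{r(r-2m)}.
\]
Integrating them to first order in the quantum source gives
\begin{equation}
V=-\frac Mr-\frac{8\theta_1}{9\pi}\,\frac{M}{r^3}
+\frac{3(c-a)-\theta_1-3\theta_2}{6\pi}\,\frac{M^2}{r^4}+O_*(r^{-5}).
\label{Vtheta}
\end{equation}
It remains to establish (\ref{theta}) and to find $\theta_1$ and $\theta_2$.

\section{Conformal matter on $\cM_2\times S^2$ and trace anomaly}
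\label{sec3}

The ground state corresponds to noncompact Euclidean time $\tau$. We write $g=r^2\tilde g$, where $\tilde g$ is the product of a surface $\cM_2$ and the unit sphere. Outside the source,
\begin{equation}
d\tilde s^2=F\,(d\tau^2+dx^2)+d\Omega^2,\qquad F=\frac{f}{r^2},\qquad dx=\frac{dr}{f}.
\end{equation}
The curvature and the Laplacian of $\cM_2$ satisfy
\begin{equation}
R_2=-2+12\ep,\qquad \Box_2\,\ep^n=n(n+1)\ep^n-2n(n+2)\ep^{n+1},\qquad R_2^2+2\Box_2R_2=4 .
\label{geom}
\end{equation}

Let $W=-\ln Z$ be the effective action. If the metric of $\cM_2$ alone is multiplied by $1+2\xi$, then $\delta W[g]=-\int\!\sqrt g\,\xi\,\Theta$. The same variation of $W[\tilde g]$ defines $\tilde\Theta$.

Neither quantity depends on the finite counterterms $\int\! C^2$ and $\int\! R^2$. For $g$ this follows from Ricci flatness. On the product, $3\tilde C^2=\tilde R^2=(R_2+2)^2$, and the variation of the integral is proportional to $R_2^2+2\Box_2R_2-4=0$. We may therefore use zeta-function regularization and ignore the $\Box R$ anomaly.

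\subsection{The anomalous part}

For $g=e^{2\sigma}\tilde g$, integrating (\ref{anom}) gives the Wess-Zumino form of the induced action \cite{Rie,KS},
\begin{align}
W[g]-W[\tilde g]=-\frac{1}{16\pi^2}\int\!\sqrt{\tilde g}\,\Big\{c\,\sigma\tilde C^2
-a\big[&\sigma\tilde E_4-4\tilde G^{\mu\nu}\pa_\mu\sigma\,\pa_\nu\sigma\nonumber\\
&-4(\na\sigma)^2\tilde\Box\sigma-2(\na\sigma)^4\big]\Big\}.
\end{align}
On the product, $\tilde E_4=4R_2$, and the Einstein tensor along $\cM_2$ is $\tilde G^{ab}=-\tilde g^{ab}$. Take $\sigma$ to be a function on $\cM_2$. Varying with $\delta R_2=-2\xi R_2-2\Box_2\xi$ and using (\ref{geom}), we get
\begin{align}
16\pi^2\big(e^{4\sigma}\Theta-\tilde\Theta\big)=
&-\frac{4c}{3}\big[2\na\sigma\!\cdot\!\na R_2+(R_2+2)\Box_2\sigma\big]\nonumber\\
&-a\big[8\big((\na\sigma)^2-1\big)\Box_2\sigma+4(\na\sigma)^4\big].
\label{WZ}
\end{align}
For $\sigma=\ln r$ one has $(\na\sigma)^2=f$, $\Box_2\sigma=4\ep-1$ and $\na\sigma\cdot\na R_2=-12\ep f$. Let $\Delta$ denote the difference between a quantity and its value for Minkowski space, where $\Theta=0$. Then (\ref{WZ}) becomes the exact relation
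\begin{equation}
\pi^2r^4\Theta=3c\,\ep+(3a-8c)\,\ep^2+\pi^2\Delta\tilde\Theta .
\label{split}
\end{equation}
The metric $\tilde g$ is unchanged by spherically symmetric Weyl transformations of $g$. Hence $W[\tilde g]$ plays the role of the conformally invariant functional $S_c$, which the anomaly leaves undetermined. We now calculate its contribution.

\subsection{The conformally invariant part}

On the product, each field is a tower of two-dimensional fields of constant mass $\mathsf m$. With $L=\ell(\ell+1)$, the operators are as follows.
\begin{center}
\begin{tabular}{l|l|l|l}
field & operator $D$ & $\mathsf m^2$ & multiplicity\\ \hline
scalar & $-\Box_2+R_2/6+\mathsf m^2$ & $L+1/3,\ \ \ell\ge0$ & $2\ell+1$\\
fermion & $-(\gamma^a\na_a)^2+\mathsf m^2$ & $k^2,\ \ k\ge1$ & $4k$\\
vector & $-\Box_2+\mathsf m^2$ & $L,\ \ \ell\ge1$ & $2(2\ell+1)$
\end{tabular}
\end{center}
For the last line, recall that on a surface the nonzero spectrum of one-forms is two copies of the scalar spectrum. Let $K_\cM$ and $K_S$ be the scalar heat traces of the two factors. Up to a topological term, the vector gives $2K_\cM K_S+2K_\cM(K_S-1)$, and the ghosts cancel the first summand.

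Each mode contributes $\pm\frac12\ln\det D$ to $W$, with the lower sign for fermions. Inside a trace, $\delta D=-2\xi(D-\mathsf m^2)$, with an extra term $-\frac13(\Box_2\xi)$ for the scalar. Therefore $4\pi\tilde\Theta$ is the finite part at $s=0$ of the coincidence limit of
\begin{equation}
\pm\sum_{\rm modes}\tr\big[D^{-s}-\mathsf m^2D^{-1-s}\big].
\label{zeta}
\end{equation}
For the scalar, $\mathsf m^2$ is replaced here by $\mathsf m^2-\frac16\Box_2$, acting after the coincidence limit.

In general one cannot renormalize such a sum term by term \cite{FSZ}. To see what happens here, use the heat-kernel coefficients $a_n$ of $D-\mathsf m^2$. At large $\mathsf m$, the bracket in (\ref{zeta}) has the expansion
\begin{equation}
\frac{1}{4\pi}\sum_{n\ge0}(1-n)\,\frac{\Gamma(n+s-1)}{\Gamma(1+s)}\,a_n\,\mathsf m^{2-2n-2s}.
\end{equation}
For the scalar, fermion and vector towers, respectively, the standard formulas \cite{Vas} give
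\[
\tr a_1=\Big(0,\,-\frac16,\,\frac16\Big)R_2,\qquad
\tr a_2=\Big(\frac1{360},\,-\frac1{120},\,\frac1{60}\Big)\big(R_2^2+2\Box_2R_2\big).
\]
The $n=1$ term is absent. By (\ref{geom}), the terms $n=0,2$ are constants independent of $M$. The extra scalar term also starts at $n=3$. Thus the sum for $\Delta\tilde\Theta$ converges uniformly near $s=0$, and we can set $s=0$ in each term.

The operator $FD$ reduces to $-\pa_x^2+\om^2+U$, where
\begin{equation}
U_s=F(L+2\ep),\qquad U_v=FL,\qquad U_f=P^2+\pa_xP,\quad P=k\sqrt F .
\end{equation}
For the fermion we have displayed the upper component, for which $\ell=k-1$. Let $u$ be the solution that is regular at the center or decays towards the horizon, and $w$ the solution that decays at infinity. The diagonal radial Green function is $\cG=(\pa_xu/u-\pa_xw/w)^{-1}$. For bosons, up to a universal constant, the finite part of $2\pi D^{-1}$ at coincident points is
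\begin{equation}
\Phi=\lim_{\Lambda\to\infty}\Big[\,2\int_0^\Lambda\cG\,d\om-\ln\frac{2\Lambda}{\sqrt F}\Big],
\label{Phi}
\end{equation}
because a splitting $\delta\tau$ has proper length $\sqrt F\,\delta\tau$.

For fermions we use $k\tr D^{-1}=\tr(\gamma^a\na_a+k)^{-1}$ and
\[
\gamma^a\na_a+k=F^{-3/4}\big(\sigma_3\pa_x+i\om\sigma_1+P\big)F^{1/4}.
\]
The inverse of the middle factor has the diagonal trace $(P-\frac12\pa_x)\cG_++(P+\frac12\pa_x)\cG_-$, where $\cG_\pm$ belong to the potentials $P^2\pm\pa_xP$. The two terms are equal, since $\pa_x\mp P$ map the solutions of the two problems into each other. Hence the finite part of $2\pi\tr D^{-1}$ is
\begin{equation}
\Psi=2\Phi-\frac{r\sqrt f}{k}\,\pa_r\big(\Phi-\ln\sqrt F\big),
\label{Psi}
\end{equation}
with $\Phi$ calculated from $U_f$. Finally, $D^{-s}\to a_1/4\pi$ at $s=0$, up to a constant. Collecting the terms,
\begin{align}
8\pi^2\Delta\tilde\Theta=&-N_s\sum_{\ell\ge0}(2\ell+1)\Big(L+\frac13-\frac16\Box_2\Big)\Delta\Phi
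+4N_f\sum_{k\ge1}k\,\big(k^2\Delta\Psi+\ep\big)\nonumber\\
&-2N_v\sum_{\ell\ge1}(2\ell+1)\big(L\,\Delta\Phi-\ep\big).
\label{modesum}
\end{align}

\section{Vacuum polarization of the partial waves}
\label{sec4}

\subsection{Reduction to the Coulomb problem}

In the variable $z=r-M$, the function $\chi=\sqrt f\,u$ obeys
\begin{equation}
\frac{d^2\chi}{dz^2}=\Big[\frac{\om^2+U}{f^2}+\frac{M^2-2Mz}{(z^2-M^2)^2}\Big]\chi
=\Big[\frac{\om^2}{f^2}+\frac{L}{z^2}+\frac{q_3M}{z^3}+\frac{q_4M^2}{z^4}+O(z^{-5})\Big]\chi .
\label{radial}
\end{equation}
We compare this with the exactly solvable equation
\begin{equation}
\frac{d^2\chi_C}{dy^2}=\Big[\om^2N^2+\frac{L}{y^2}\Big]\chi_C,\qquad
N^2=1+\frac{4M}{y}+\frac{\gamma M^2}{y^2},\qquad 0<y<\infty.
\label{model}
\end{equation}
Define $y(z)$ by $N\,dy=dx$, so that the $\om^2$ terms match exactly. Then
\[
y=z+y_1M+\frac{y_2M^2}{z}+O(z^{-2}),\qquad \gamma=8+4y_1+2y_2,
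\]
where $y_1$ is an integration constant. Under $\chi_C=\sqrt{y'}\,\chi$, the term $L/y^2$ becomes $Ly'^2/y^2-\frac12\{y,z\}$, where $\{y,z\}$ is the Schwarzian derivative. This agrees with (\ref{radial}) if
\[
-2Ly_1=q_3,\qquad 3Ly_1^2-(4L-3)\,y_2=q_4 .
\]
The data and the solutions are given in the table. We use the same solutions when $L=0$.
\begin{center}
\renewcommand{\arraystretch}{2}
\begin{tabular}{l|c|c|c|c|c}
 & $q_3$ & $q_4$ & $y_1$ & $y_2$ & $\gamma$\\ \hline
scalar & $0$ & $L-1$ & $0$ & $\dfrac{1-L}{4L-3}$ & $\dfrac{30L-22}{4L-3}$\\
fermion & $2k-2$ & $k^2-\frac32k+1$ & $-\dfrac1k$ & $\dfrac{2-k^2}{2k(2k+1)}$ & $\dfrac{15k^2-2}{k(2k+1)}$\\
vector & $-2$ & $L+1$ & $\dfrac1L$ & $\dfrac{3-L-L^2}{L(4L-3)}$ & $\dfrac{30L^2-10L-6}{L(4L-3)}$
\end{tabular}
\end{center}
In all cases $\gamma>0$. The function $\sqrt N\chi_C$ solves a radial equation in $x$ with an $\om$-independent potential $U_C=U+O(x^{-5})$. Appendix~\ref{appA} shows that, for $\ell\ge1$, replacing $U$ by $U_C$ changes $\Phi$ only by $O_*(\ep^3)$.

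\subsection{The frequency integral}

Put $\la=\ell+\frac12$, $t=\om y$ and $\hat\ep=M/y$. Eq.~(\ref{model}) is Whittaker's equation with indices $(-\eta,\mu)$, where $\eta=2\hat\ep t$ and $\mu^2=\la^2+\gamma\hat\ep^2t^2$. The integral formula for a product of Whittaker functions \cite{GR} gives
\begin{equation}
\cG_C=Ny\int_0^\infty\frac{dv}{\sinh v}\;e^{-2\eta v-2t\coth v}\,I_{2\mu}\Big(\frac{2t}{\sinh v}\Big).
\label{GC}
\end{equation}
We expand in $\hat\ep$ at fixed $t$, treating $\la$, $\gamma$ and $y$ as independent parameters. This requires the moments
\[
J_j=\frac{2}{\sinh v}\int_0^\infty dt\,(2t)^j\,e^{-2t\coth v}\,I_{2\la}\Big(\frac{2t}{\sinh v}\Big).
\]
They follow by differentiating the Laplace transform
\[
\int_0^\infty e^{-bs}I_n(qs)\,ds=\frac{q^n}{\sqrt{b^2-q^2}\,\big(b+\sqrt{b^2-q^2}\big)^n}
\]
with respect to $b$. With $E=e^{-2\la v}/\sinh v$, the results are
\[
J_0=E,\qquad J_1=-\pa_vE,\qquad J_2=\tfrac32\,\pa_v^2E-2LE .
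\]

Let $\doteq$ mean equality up to $\la$-independent terms. One derivative in $\la$ makes all the double integrals absolutely convergent, so they can be taken in either order. Write $\psi=\psi(\ell+1)$ for the digamma function. Using $\int E\,dv\doteq-\psi$ and $\int v^2E\,dv=-\psi''/4$, and integrating by parts, we find
\begin{align}
\frac2N\int_0^\Lambda\cG_C\,d\om
&\doteq\int_0^\infty dv\,\Big[J_0-2\hat\ep\,vJ_1+\hat\ep^2\Big(2v^2+\frac\gamma4\pa_L\Big)J_2\Big]\nonumber\\
&\doteq-\psi+2\hat\ep\,\psi+\hat\ep^2\Big[-6\psi+L\psi''+\frac\gamma2\,\pa_L(L\psi)\Big].
\end{align}
The omitted terms are fixed by the limit $\la\to\infty$. There the WKB formula $\cG_C\simeq Ny/(2\sqrt{\la^2+N^2t^2})$ gives $2\int_0^\Lambda\cG_C\,d\om\to\ln(2\Lambda Ny/\la)$. Hence, through second order,
\begin{equation}
2\int_0^\Lambda\cG_C\,d\om=\ln(2\Lambda Ny)-\psi
+\hat\ep^2\Big[1+L\psi''+\frac\gamma4\Big(\frac{L\psi'}{\la}-1\Big)\Big].
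\end{equation}
Since $Ny\sqrt F=y/(y'\sqrt{z^2-M^2})$ and $M/z=\ep+\ep^2+\dots$, the definition (\ref{Phi}) yields
\begin{align}
\Phi_C&=-\psi+y_1\ep+X\ep^2+O_*(\ep^3),\label{PhiC}\\
X&=y_1-\frac{y_1^2}{2}+2y_2+\frac32+L\psi''+\frac\gamma4\Big(\frac{L\psi'}{\la}-1\Big).\label{X}
\end{align}
For fermions, (\ref{Psi}) then gives
\begin{equation}
\Delta\Psi_C=-\frac{\ep}{k^2}+Z_k\,\ep^2+O_*(\ep^3),\qquad
Z_k=\frac{2(k+1)}{k}\,X+\frac{3}{2k}+\frac1{k^2}.
\label{Z}
\end{equation}

\subsection{The two modes that feel the source}

The scalar mode $\ell=0$ and the fermion mode $k=1$ both have $L=0$. For them the inner boundary condition matters at our order. Expand $u=u_0+\om u_1+O(\om^2)$. Outside the source,
\[
u_0=r\varphi\quad\mbox{(scalar)},\qquad
u_0=\exp\int\!P\,dx=\tfrac12\big(r-M+r\sqrt f\,\big)\quad\mbox{(fermion)}.
\]
In both cases $u_0/\sqrt N=y-\alpha+O(y^{-2})$, with $\alpha=0$ for the fermion whatever the source.

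For a star, $u$ is even in $\om$, so $u_1=0$. For a black hole, $u\to u_0(-\infty)\,e^{\om x}$ at the horizon. Then $u_1$ is a static solution with the Wronskian $u_0\pa_xu_1-u_1\pa_xu_0=u_0(-\infty)^2\equiv\beta$. After an $\om$-dependent rescaling of $u$, both cases are described by
\begin{equation}
\frac{u_0+\om u_1}{\sqrt N}=y-\alpha-\beta\om+O(y^{-2}),\qquad
\beta=\begin{cases}4M^2&\mbox{black hole, scalar},\\ M^2/4&\mbox{black hole, fermion},\\ 0&\mbox{star}.\end{cases}
\label{beta}
\end{equation}
At real frequency, $4\beta\om^2$ is the absorption probability, and these values agree with \cite{abs}.

Neglecting $\mu-\frac12=O(\om^2)$, the decaying solution of (\ref{model}) is
\[
\hat w=2t\,e^{-t}\int_0^\infty ds\;e^{-2ts}\Big(\frac{s}{1+s}\Big)^\eta=1-\om y+\dots
\]
To reproduce (\ref{beta}), one must add $\kappa\hat w$ to the regular solution $y+\dots$, with $\kappa/(1-\kappa\om)=-\alpha-\beta\om$. Therefore
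\begin{equation}
\cG\simeq\cG_C+\kappa N\hat w^2,\qquad \kappa=-\alpha-(\alpha^2+\beta)\,\om ,
\label{kappa}
\end{equation}
with an error estimated in Appendix~\ref{appA}. To the required order, $2\int\om\hat w^2d\om=1/(2y^2)$ and
\[
2\int_0^\infty\hat w^2d\om=\frac1y\Big[1-4\hat\ep\int_0^\infty\frac{\ln(1+1/s)}{(1+s)^3}\,ds\Big]=\frac{1-3\hat\ep}{y}.
\]
For the scalar, $N(1-3\hat\ep)/y=1/r+O(r^{-3})$. Thus, for both modes,
\begin{equation}
\Phi=\Phi_C-\frac\alpha r-\frac{\alpha^2+\beta}{2r^2}+O_*(r^{-3}).
\label{swave}
\end{equation}

\section{Newton potential at next-to-leading order}
\label{sec5}

Insert (\ref{PhiC}), (\ref{Z}) and (\ref{swave}) into (\ref{modesum}). The terms of order $1/r$ cancel mode by mode. For the term with $\alpha$ this happens because $(\frac13-\frac16\Box_2)\,r^{-1}=M/r^2$. The remainders are summable by Appendix~\ref{appA}, so
\begin{align}
\pi^2\Delta\tilde\Theta&=-\cK\,\ep^2+O_*(\ep^3),\label{Kdef}\\
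\cK&=\frac{N_s}{8}\Big[\frac23+\Sigma_s+\frac{\alpha^2-3\alpha M+\beta_s}{3M^2}\Big]
-\frac{N_f}{2}\Big[\Sigma_f-\frac{2\beta_f}{M^2}\Big]+\frac{N_v}{4}\,\Sigma_v .\nonumber
\end{align}
Here $\beta_s$ and $\beta_f$ are the scalar and fermion values in (\ref{beta}). The term $\frac23$ comes from the scalar $s$-wave, for which $X=-1$. The sums are
\[
\Sigma_s=\sum_{\ell\ge1}(2\ell+1)\Big(L-\frac23\Big)X,\qquad
\Sigma_f=\sum_{k\ge1}k^3Z_k,\qquad
\Sigma_v=\sum_{\ell\ge1}(2\ell+1)\,L\,X,
\]
each with $X$ taken from the corresponding line of the table.

All three sums telescope. Let $j=n(n-1)$ and
\begin{align*}
\psi_1&=\psi'(n)-\frac1{2n^2}=\frac1n+\frac1{6n^3}-\frac1{30n^5}+O(n^{-7}),\\
\psi_2&=\psi''(n)+\frac1{n^3}=-\frac1{n^2}-\frac1{2n^4}+\frac1{6n^6}+O(n^{-8}).
\end{align*}
The sums of the first $n-1$ terms are
\begin{align}
\Sigma_s(n)&=(n^2-1)\Big[\frac{n^2(n^2-2)}{3}\,\psi_2
+\frac{2n(9n^4-18n^2+4)\psi_1-10n^4+19n^2-4}{6(4n^2-1)}\Big],\nonumber\\
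\Sigma_f(n)&=\frac{j^2(j-2)}{3}\,\psi''(n)+\frac{j(j-2)(9j+4)}{6(2n-1)}\,\psi'(n)-\frac{j(5j-7)}{12},\label{partial}\\
\Sigma_v(n)&=(n^2-1)\Big[\frac{n^2(n^2-1)}{3}\,\psi_2
+\frac{2n(9n^4-2n^2+5)\psi_1-10n^4-5n^2+12}{6(4n^2-1)}\Big].\nonumber
\end{align}
These formulas follow by induction. They vanish at $n=1$. The recurrences $\psi'(n+1)=\psi'(n)-n^{-2}$ and $\psi''(n+1)=\psi''(n)+2n^{-3}$ reduce the inductive step to identities between rational functions. As $n\to\infty$ the growing terms cancel, as Sec.~\ref{sec3} requires, and
\begin{equation}
\Sigma_s=\frac{7}{45},\qquad \Sigma_f=-\frac{28}{45},\qquad \Sigma_v=\frac{47}{45}.
\label{sums}
\end{equation}
Consequently,
\begin{equation}
\cK=\frac{37N_s+112N_f+94N_v+S}{360},\qquad
S=\begin{cases}60N_s+90N_f&\mbox{black hole},\\[1mm] 15N_s\,\alpha(\alpha-3M)/M^2&\mbox{star}.\end{cases}
\label{K}
\end{equation}

Eqs.~(\ref{split}) and (\ref{Kdef}) establish (\ref{theta}), with $\theta_1=3c$ and $\theta_2=3a-8c-\cK$. By (\ref{pr}), the stress tensor is, up to $O_*(r^{-7})$,
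\begin{align}
\rho&=-\frac{2cM}{\pi^2r^5}+\frac{(20c-6a+3\cK)M^2}{4\pi^2r^6},\nonumber\\
p&=\frac{cM}{\pi^2r^5}+\frac{(6a-12c-\cK)M^2}{4\pi^2r^6},\label{T}\\
p_\perp&=-\frac{3cM}{2\pi^2r^5}+\frac{(11c-6a+\cK)M^2}{2\pi^2r^6}.\nonumber
\end{align}
For a black hole, the second-order terms of $(\rho,p,p_\perp)$, in units of $M^2/(1440\pi^2r^6)$, are
\[
N_s\,(345,\,-127,\,248)+N_f\,(900,\,-352,\,668)+N_v\,(630,\,-154,\,236).
\]
Substitution in (\ref{Vtheta}) gives our main result,
\begin{equation}
\boxed{\;V=-\frac Mr-\frac{8c}{3\pi}\,\frac{M}{r^3}
+\frac{57N_s+212N_f+134N_v+S}{720\pi}\,\frac{M^2}{r^4}+O_*(r^{-5})\;}
\label{V}
\end{equation}
with $S$ from (\ref{K}). For a black hole this is Eq.~(\ref{main}).

There are two external checks. First, the $r^{-3}$ term is the diagrammatic result \cite{Duff} for all three spins, and the scalar $r^{-5}$ terms in (\ref{T}) are those of \cite{ABF}. Neither was used as an input.

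The second check tests the new order. For a Newtonian star, the $M^2$ term is a second-order response to the metric, governed by the two- and three-point functions of the stress tensor. In $\mathcal N=4$ super-Yang-Mills theory these are the same at zero and at strong coupling \cite{AFr}. With $(N_s,N_f,N_v)=(6,2,1)N_c^2$ and $\alpha=M/3$, Eq.~(\ref{K}) gives
\begin{equation}
\cK=\Big(\frac32-\frac29\Big)N_c^2=\frac{23}{18}\,N_c^2 .
\label{N4}
\end{equation}
Appendix~\ref{appB} obtains the same number from the five-dimensional Einstein equations. This test involves all three sums (\ref{sums}) and the dependence on $\alpha$.

The result has three consequences.

\textit{i) The $1/r^3$ term can be obtained from the anomaly.} Since $\Delta\tilde\Theta$ has no term linear in $M$, the whole of $\theta_1$ comes from the Wess-Zumino action. This does not contradict \cite{FS}. The division of the effective action into an induced part and $S_c$ is not unique. With the division used in \cite{FS}, the omitted $S_c$ carries the $r^{-5}$ tensor. With $\cM_2\times S^2$ as the reference metric, the mass dependence of the invariant part starts at $r^{-6}$.

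\textit{ii) The $1/r^4$ term cannot be obtained from the anomaly.} The field contents $(N_s,N_f,N_v)=(48,0,1)$ and $(0,10,0)$ both have $c=1/2$ and $a=11/36$. Their $\Box R$ anomalies can be made equal by an $R^2$ counterterm, which does not affect (\ref{V}). Yet the numerators of the $r^{-4}$ term in (\ref{main}) are $5750$ and $3020$. Hence no prescription whose only input is the trace anomaly gives this term correctly for all field contents. This covers any number of auxiliary fields and any boundary conditions built from $a$, $c$ and the geometry, and in particular the $r^{-4}$ potential of \cite{FS}.

\textit{iii) Independence of the source ends at this order.} The vector contribution is the same for black holes and stars. The fermion contribution is the same for all stars, but is larger for a black hole by the factor $151/106$. The scalar contribution depends on the interior of a star only through $\alpha$. Since $15\alpha(\alpha-3M)\ge-\frac{135}{4}M^2>-57M^2$, the $r^{-4}$ term is repulsive for every field and every source considered here.

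\section{Conclusions}
\label{sec6}

We have obtained the vacuum stress tensor (\ref{T}) and the potential (\ref{V}) of free conformal matter one order beyond the known result, with no adjustable parameters. In particular, Eq.~(\ref{T}) fixes the $r^{-5}$ and $r^{-6}$ coefficients of the transverse pressure, which are free parameters in \cite{F}.

The calculation also explains the mismatch found in \cite{FS}. The anomaly and the effective approach agree at order $r^{-3}$ once the conformally invariant part of the action is kept. At order $r^{-4}$ this part contains information that the anomaly does not have, including the low-frequency absorption by the horizon.

The results are of first order in $\hbar$ and do not include graviton loops. They refer to the static ground state. For an evaporating black hole the contribution of Hawking radiation must be added. The expansion is made at fixed source, and we do not claim that it is uniform as the surface of a star approaches $r=2M$.

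\appendix

\section{Estimates of the remainders}
\label{appA}

\subsection*{Fixed angular momentum}

Set $M=1$, let primes denote $\pa_x$, and put $Y=U-U_C$. Then $Y=O(x^{-5})$, and each derivative gains one power of $1/x$. In every channel the static solution $u_0$ is positive and grows as $x^{\ell+1}$. For scalars this follows from the assumption on $\varphi$ and Sturm comparison, for vectors from $U\ge0$, and for fermions from $u_0=\exp\int P\,dx$. Fix a small $\nu>0$ and split the frequency integral at $\om_*=x^{\nu-1}$.

For $\om>\om_*$ we use the WKB expansion with remainder \cite{Olver} on $[x/2,2x]$. At the left end $u'/u\ge u_0'/u_0>0$, and at the right end $w'/w<0$. The subdominant branches are therefore exponentially small at $x$, and
\[
\cG=\frac1{2\om}+\sum_{i=1}^{n-1}\frac{Q_i[U]}{\om^{2i+1}}+O\big(\om^{-1}(\om x)^{-2n}\big).
\]
The $Q_i$ are polynomials in $U$ and its derivatives, of dimension $2i$, so $Q_i[U]-Q_i[U_C]=O(x^{-2i-3})$. Taking $2n\nu>3$, we see that this range contributes $O(x^{-3})$ to $\Phi-\Phi_C$.

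For $\om<\om_*$, normalize $u,u_C\simeq x^{\ell+1}$ at $\om=0$, and $u_C'w_C-u_Cw_C'=1$. Since $w$ and $w_C$ decrease at large $x$,
\[
\frac{w'}{w}-\frac{w_C'}{w_C}=-\frac{1}{ww_C}\int_x^\infty Yww_C\,dx=O(x^{-4}).
\]
Also $\cG\le\cG|_{\om=0}=O(x)$. Replacing $w$ by $w_C$ in $\cG$ thus costs $O(x^{-2})$, and
\begin{equation}
\cG=\cG_C+\frac{B}{A}\,w_C^2+O(x^{-2}),\qquad A=u'w_C-uw_C',\quad B=uu_C'-u'u_C .
\label{AB}
\end{equation}
These Wronskians obey $A'=Yuw_C$ and $B'=-Yuu_C$. Both potentials are $L/x^2+O(x^{-3}\ln x)$, so the usual Volterra bounds hold:
\[
u,\,u_C\lesssim x^{\ell+1}e^{\om x},\qquad w_C\lesssim x^{-\ell}e^{-\om x}.
\]
Here $\lesssim$ allows fixed powers of $1+\om x$, $\ln x$ and $|\ln\om|$. It follows that $A\to1$. For $\ell\ge1$, integrating $B'$ gives $|B|\,w_C^2\lesssim x^{-2}$.

For $\ell=0$, the functions $u-u_0-\om u_1$ and $u_C-\sqrt N y$ are $\lesssim\om^2x^3e^{\om x}$, and $|w_C-\sqrt N(1-\om y)|\lesssim\om^2x^2$. Integrating $A'$ and $B'$ from a fixed point and using (\ref{beta}), we get
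\[
|A-1+\alpha\om|\lesssim x^{-2},\qquad |B+\alpha+\beta\om|\lesssim x^{-2}e^{2\om x}.
\]
This gives (\ref{kappa}) with an error $\lesssim x^{-2}$.

In all cases, integration over $\om<\om_*$ leaves an error $O(x^{-3+C\nu})$, with $C$ independent of $\nu$. The same splitting justifies the expansion of (\ref{GC}). Below $\om_*$ the parameters $\eta$ and $\mu^2-\la^2$ are small and Taylor's formula applies, while above $\om_*$ one expands the $Q_i$. The estimates extend to $r\pa_r\Phi$ and $r^2\pa_r^2\Phi$, because
\[
\cG'=\cG\Big(\frac{u'}{u}+\frac{w'}{w}\Big),\qquad \cG''=2\cG\Big(\om^2+U+\frac{u'w'}{uw}\Big),
\]
and both logarithmic derivatives are $O(\om+1/x)$.

\subsection*{Large angular momentum}

Now choose units in which the observation point is $r=1$, so that $M=\ep$. Impose an auxiliary Dirichlet condition at $r_0=\ep^\nu$. The problem on $r>r_0$ is analytic in complex $M$ for $|M|<r_0/10$. In the variable $\ln r$ it has the normal form $\ddot\chi=q\chi$. For large $\la$, both ${\rm Re}\,q$ and $|q|$ are comparable to $\la^2+\om^2r^2$, and all logarithmic derivatives of $q$ are bounded. These bounds are uniform in $\om$, $r_0$ and $M$.

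The WKB expansion is therefore uniform in this disk. Its frequency integral is the local expansion of Sec.~\ref{sec3}, so the summands of (\ref{modesum}) are $O(\la^{-3})$ there. By Cauchy's estimate, their Taylor remainders after the $M^2$ term are $O\big(\la^{-3}(\ep/r_0)^3\big)$.

Moving the wall inwards, or replacing it by the true boundary condition, changes only the subdominant WKB branch. This changes a summand by $O(r_0^{\la})$. Applying Cauchy's estimate to walls at $r_0,r_0/2,r_0/4,\dots$, we find that the first three Taylor coefficients are within $O(r_0^{\la-2})$ of their limits. By uniqueness of asymptotic expansions, these limits are the coefficients of Sec.~\ref{sec4}. Hence all modes with $\la>2+3/\nu$ together give a remainder $O(\ep^{3-3\nu})$. The finitely many other modes were treated above. Since $\nu$ is arbitrary, (\ref{Kdef}) follows.

\section{Holographic check in power series}
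\label{appB}

This appendix is not used in the derivation of (\ref{V}). We solve $R_{AB}=-4g_{AB}$ in five dimensions with a conformally Schwarzschild boundary, far from the source. A global solution with such a boundary is known numerically \cite{FLW}, but we need only a weak-field series. Take
\[
ds^2=d\varrho^2+\cosh^2\!\varrho\,\Big(e^{2A}H\,d\tau^2+e^{2B}\frac{dv^2}{H}\Big)+\sinh^2\!\varrho\;e^{2C}d\Omega^2,
\]
where $H=H(v)$ and $A,B,C$ vanish on the axis $\varrho=0$. Pure AdS is $H=v^2$, $A=B=C=0$. Put $\zeta=\tanh\varrho$. To first order in $v$ the equations are solved by $A=B=-3\zeta^2v$, $C=\zeta^2v$ and $H=v^2+6v^3$.

Let $s$, $d$ and $n$ be the coefficients of $v^2$ in $A+B$, $A-B$ and $C$. With primes denoting $\pa_\zeta$, the $\varrho\varrho$, $\varrho v$, $\tau\tau-vv$ and $\theta\theta$ equations are
\begin{align*}
s''+2n''+4n'/\zeta&=-80\zeta^2,\\
s'+2d'+4n'+4n/\zeta&=-16\zeta^3,\\
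(1-\zeta^2)\,d''+2d'/\zeta-4n&=14\zeta^4,\\
(1-\zeta^2)\,n''+(4n'+s')/\zeta+(6+2/\zeta^2)\,n&=-30\zeta^4 .
\end{align*}
They have the regular solution
\[
s=85\zeta^2-\tfrac{70}{3}\zeta^4,\qquad d=-\tfrac{17}{6}\zeta^4,\qquad n=-\tfrac{85}{6}\zeta^2+5\zeta^4 .
\]
The $\tau\tau$ equation on the axis, $3\pa_\varrho^2A=1-\frac12\pa_v^2H$, gives $H=v^2+6v^3-\frac{85}{2}v^4$.

At $\zeta=1$ define $\bar v=\int e^{A+B-2C}dv=v-4v^2+\frac{112}{3}v^3+\dots$. Then
\[
e^{2A-2C}H=\bar v^2+6\bar v^3+O(\bar v^5).
\]
Thus the boundary metric is $e^{2\sigma}\tilde g$, with $\bar v=1/r$, $M=-3$ and $\sigma=C=\bar v-\frac{31}{6}\bar v^2$. The value of $M$ only reflects the normalization of the expansion variable.

In the Fefferman-Graham coordinate $2e^{-\varrho}$, the boundary stress tensor is \cite{dHSS}
\[
\langle T^\mu{}_\nu\rangle=\frac{N_c^2}{2\pi^2}\Big[g_{(4)}-\frac12g_{(2)}^2+\frac14g_{(2)}\tr g_{(2)}
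-\frac18\big((\tr g_{(2)})^2-\tr g_{(2)}^2\big)\Big]^\mu{}_\nu .
\]
For the solution above, its trace along $\cM_2$ is $16\pi^2\Theta=N_c^2\big(1-\frac{448}{3}\bar v^2\big)$. Hence
\[
16\pi^2e^{4\sigma}\Theta=N_c^2\,(1+4\bar v-162\bar v^2).
\]
With $a=c=N_c^2/4$, the right-hand side of (\ref{WZ}) is $N_c^2(4\bar v+22\bar v^2)$. Therefore $16\pi^2\tilde\Theta=N_c^2(1-184\bar v^2)$. The linear term is absent, as in (\ref{Kdef}). Since $\ep^2=9\bar v^2$, we get $\cK=\frac{184}{144}N_c^2=\frac{23}{18}N_c^2$, in agreement with (\ref{N4}).

\end{document}
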